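# The sharp dimension threshold for mixed normality of realized covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the number $d$ of assets may grow with the number $n$ of observations if the mixed-normal limit theorem for realized covariance is to hold over rectangles. Suppose the volatility can be approximated with error $m^{-\gamma}$ from $m$ values of the driving Brownian motion. Then the limit theorem holds uniformly if and only if
$$\log d=o\big(n^{\min\{1/3,\ \gamma/(1+\gamma)\}}\big).$$
For $\gamma=1/2$, the rate of the Euler scheme, this is $\log d=o(n^{1/3})$. The best previous range was $o(n^{1/13})$, under bounds on two Malliavin derivatives. We need no differentiability, and we allow leverage, rough volatility and singular covariance. A wild bootstrap gives asymptotically exact simultaneous confidence intervals throughout the range.

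## 1. Introduction and results

### 1.1 The problem

Let $B$ be an $r$-dimensional Brownian motion. Let $\mathcal E$ be a $\sigma$-field independent of $B$, carrying initial values and any other noise. Put $\mathcal F_t=\mathcal E\vee\sigma(B_s:s\le t)$, completed, and $\mathcal F=\mathcal F_1$. Consider
$$Y^i_t=Y^i_0+\int_0^t\mu^i_s\,ds+\int_0^t\sigma^i_s\cdot dB_s,\qquad i\le d,$$
with progressively measurable coefficients, normalized so that $|\mu^i|\le1$ and $|\sigma^i|\le1$. The whole model may depend on $n$, which we take to be even.

Write $\Sigma^{ik}=\sigma^i\cdot\sigma^k$, $\Delta_hY=Y_{h/n}-Y_{(h-1)/n}$ and $\chi_h=\Delta_hY\Delta_hY^\top$. The normalized error of realized covariance is
$$S=\sqrt n\Big(\sum_{h\le n}\chi_h-\int_0^1\Sigma_t\,dt\Big)\in\mathbb R^{d^2}.$$
Its mixed-normal counterpart is
$$Z^{ik}=\sqrt2\int_0^1\langle A^{ik}_t,d\Gamma_t\rangle,\qquad A^{ik}=\tfrac12(\sigma^i\otimes\sigma^k+\sigma^k\otimes\sigma^i),$$
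where $\Gamma$ is an $r\times r$ array of independent Brownian motions, independent of $\mathcal F$. Given $\mathcal F$, the vector $Z$ is centered Gaussian with covariance $\int_0^1(\Sigma^{ii'}\Sigma^{kk'}+\Sigma^{ik'}\Sigma^{ki'})\,dt$.

For a fixed model, $S$ converges stably in law to $Z$ [11, Theorem 5.4.2]. Koike [12] posed the problem of extending this to $d\gg n$. To allow Studentization, he formulated the goal as
$$P(\Xi S\le y)-P(\Xi Z\le y)\to0\tag{1.1}$$
for random $p\times d^2$ matrices $\Xi$.

### 1.2 Previous results

Koike [12, Theorem 4.1] proved (1.1) for $\log(pd)=o(n^{1/13})$ when the volatility has two bounded Malliavin derivatives. Under moment bounds on these derivatives he proved it for polynomially growing $p,d$. I know of no later improvement when the limiting covariance is random and depends on $B$.

For a deterministic limiting covariance, the theory begun in [4] is now nearly complete. For independent sub-exponential summands with arbitrary covariance, Chernozhukov, Chetverikov, Kato and Koike [6, Corollary 2] obtain the range $\log d=o(n^{1/3}/\log n)$; see also [1, 9, 13]. Su and Sun [17] reach $\log d=o(n^{1/3})$ for martingales with summable correlations, provided the quadratic variation is within $o(1/\log d)$ of a deterministic matrix. These results do not cover stochastic volatility. Conditioning on the volatility does not help, because the volatility path may determine $B$, and hence $S$.

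### 1.3 The condition

For a power of two $m\le n/2$, let $\mathcal P_m$ be the partition of $[0,1]$ with points $\frac2n\lfloor\frac{ni}{2m}\rfloor$, $0\le i\le m$. These partitions are nested. Their cells are unions of pairs of sampling intervals and have lengths in $[\frac1{2m},\frac2m]$. Let $\mathcal H_m$ be generated by $\mathcal E$ and the values of $B$ at the points of $\mathcal P_m$.

Let $\Xi\in\mathbb R^{p\times d^2}$ and $y\in\mathbb R^p$ be $\mathcal F$-measurable. Assume $\|\Xi\|\le1$, where $\|\Xi\|$ is the largest $\ell^1$ norm of a row. We write $|\cdot|_\infty$ for the largest absolute entry, $\|\cdot\|_2$ for the $L^2(P)$ norm, and $\|\cdot\|_{L^u}$ for the norm of $L^u[0,1]$.

An **$m$-scheme** is an $\mathcal H_m$-measurable quadruple $(\mu_m,\sigma_m,\Xi_m,y_m)$ obeying the same bounds, such that on each cell $(s,t]$ of $\mathcal P_m$ the pair $(\mu_m,\sigma_m)$ is constant and $\mathcal F_s$-measurable. Its error is $\delta(m)=\|D_m\|_2$, where
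$$D_m=\max_i\big(\|\sigma^i-\sigma^i_m\|_{L^4}+\|\mu^i-\mu^i_m\|_{L^4}\big)+\|\Xi-\Xi_m\|+L^{-1/2}|y-y_m|_\infty .$$
Here $L$ is any number with $L\ge\log(3pd)$. For deterministic $\Xi,y$ the last two terms are absent.

**Condition $\mathrm A(\varepsilon,K)$.** For every power of two $m\in(\varepsilon^2n/2,\ \varepsilon n]$ there is an $m$-scheme with
$$\delta(m)\le K\varepsilon\,(\varepsilon n/m)^{3/4}.$$

In words, a fraction $\varepsilon$ of the Brownian values determines the coefficients to accuracy $\varepsilon$, and coarser grids are not much worse.

### 1.4 New results

**Theorem 1.** Let $\sqrt{L/n}\le\varepsilon\le1/2$ and assume $\mathrm A(\varepsilon,K)$. Then for every $s>0$,
$$|P(\Xi S\le y)-P(\Xi Z\le y)|\le C_K\sqrt{\varepsilon L/s}+P\Big(\min_j\operatorname{Var}\big((\Xi Z)^j\mid\mathcal F\big)<s^2\Big).$$

The constant depends only on $K$. Nothing is assumed about $r$, about correlations, or about the rank of $\Sigma$. For a fixed model and fixed bounded $\Xi,y$, density of elementary functionals gives $\mathrm A(\varepsilon,1)$ for every $\varepsilon$ and all large $n$. So the condition is automatic in the classical setting.

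Theorem 1 gives convergence when $\varepsilon L\to0$, which forces $L^3=o(n)$. Neither requirement can be relaxed.

**Theorem 2.** Fix $c>0$. In each case below there are driftless models with $|\sigma^i|\equiv1$, and numbers $x_n$, such that
$$\liminf_n\Big[P\big(\max_iZ^{ii}\le x_n\big)-P\big(\max_iS^{ii}\le x_n\big)\Big]>0 .$$

(a) Suppose $d\to\infty$, $\log d=o(n^{1/3})$ and $\varepsilon\log d\to c$. The models have $\delta(m)\le\varepsilon\mathbf 1\{m\le\varepsilon n\}$, so they satisfy $\mathrm A(\varepsilon,1)$.

(b) Suppose $\log d\sim cn^{1/3}$. The model is standard Brownian motion.

In (a), each $\sigma^i$ is constant apart from one jump of size at most $\varepsilon$. Every $Z^{ii}$ has conditional variance exactly 2, so normalizing by the true variances does not repair the failure.

Fix $\gamma>0$, $K\ge1$ and $s_0\in(0,1]$. Let $\mathcal M_\gamma$ be the class of models with $|\sigma^i|\ge s_0$ that have schemes with $\delta(m)\le Km^{-\gamma}$ for all $m$. Put
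$$a(\gamma)=\min\{1/3,\ \gamma/(1+\gamma)\}.$$

**Corollary 3 (sharp threshold).** With $R$ ranging over closed rectangles in $\mathbb R^{d^2}$,
$$\sup_{\mathcal M_\gamma}\sup_R|P(S\in R)-P(Z\in R)|\to0\quad\Longleftrightarrow\quad\log d=o(n^{a(\gamma)}).$$

For inference, let $\mathcal I$ be a nonempty set of matrix entries. Let $e_i$ be independent random signs, independent of everything else, and put
$$S^*=\sqrt n\sum_{i\le n/2}e_i(\chi_{2i-1}-\chi_{2i}),\qquad \hat s_a^2=n\sum_{i\le n/2}(\chi^a_{2i-1}-\chi^a_{2i})^2 .$$
Let $\hat q$ be the $(1-\alpha)$-quantile of $\max_{a\in\mathcal I}|S^{*a}|/\hat s_a$ given the data. This is a variant of the wild bootstraps in [10, 12].

**Theorem 4.** Let $L=\log(6d^3n)$. Suppose $(\mu,\sigma)$ satisfies $\mathrm A(\varepsilon_n,K)$ with $\varepsilon_n\ge\sqrt{L/n}$ and $\varepsilon_nL\to0$. Suppose $\operatorname{Var}(Z^a\mid\mathcal F)\ge s^2$ for $a\in\mathcal I$, with $K$ and $s>0$ fixed. Then for $\alpha\in(0,1)$,
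$$P\big(|S^a|\le\hat q\,\hat s_a\ \text{for all }a\in\mathcal I\big)\to1-\alpha .$$
In particular, this holds uniformly on $\mathcal M_\gamma$ when $\log d=o(n^{a(\gamma)})$.

Section 7 verifies the condition in the following models, all of which allow leverage.

| Volatility driven by | Range of $\log d$ |
|---|---|
| a fixed-dimensional Lipschitz diffusion | $o(n^{1/3})$ |
| $d$ interacting diffusions with additive noise | $o(n^{1/3})$ |
| $d$ rough factors of Hurst index $H<1/2$ | $o(n^{H/(1+H)})$ |
| a fixed-dimensional Lipschitz jump-diffusion | $o(n^{1/5})$ |

Sharpness refers to the dimension range over the class $\mathcal M_\gamma$. I do not claim it for each individual model, or for the rate in Theorem 1. Condition A and the Malliavin conditions of [12] are not nested.

**Method.** We split $S$ according to the frequencies of $B$. The highest frequencies barely affect the volatility, and the lowest barely contribute to $S$. The intermediate ones are too large to discard and do affect the volatility. We control them by convexity and by the information they carry about which coordinate is largest. This information totals at most $\log(p+1)$ over all frequencies.

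## 2. A comparison inequality for quadratic forms

Let $G$ be a standard Gaussian vector, and let $A_1,\dots,A_q$ be symmetric matrices with operator norms at most $b$. Put $Q^j=G^\top A_jG-\operatorname{tr}A_j$, and let $V$ be centered Gaussian with the covariance of $Q$. For a positive probability vector $\pi$ and $\lambda>0$, define
$$F_\lambda(x)=\lambda\log\sum_j\pi_je^{x^j/\lambda}.$$

**Proposition 5.** For all $\lambda>0$ and $z\in\mathbb R^q$,
$$EF_{\lambda+14b}(Q+z)\le EF_\lambda(V+z),\qquad EF_{\lambda+14b}(V+z)\le EF_\lambda(Q+z).$$

*Proof.* Let $\nu_j(x)\propto\pi_je^{x^j/\lambda}$ be the Gibbs weights. Then $\nabla F_\lambda=\nu$ and $\partial_\lambda F_\lambda=-\mathrm{KL}(\nu\|\pi)\le0$.

Let $W$ be an independent copy of $G$. For $\rho\in[0,1]$, put $G_\rho=\rho G+\sqrt{1-\rho^2}\,W$ and
$$X^j_\rho=\sqrt{\tfrac2{1+\rho^2}}\,\big(G^\top A_jG_\rho-\rho\operatorname{tr}A_j\big).$$
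Then $X_1=Q$, and $X_0$ has the law of $(Q-Q')/\sqrt2$ for an independent copy $Q'$.

Fix $\rho<1$. Given $(G,W)$, draw an index $J$ from $\nu=\nu(X_\rho+z)$. The law of $(G,G_\rho,J)$ is invariant under swapping $G$ and $G_\rho$. We may therefore put
$$u=E[G^\top A_JG-\operatorname{tr}A_J]=E[G_\rho^\top A_JG_\rho-\operatorname{tr}A_J],\qquad v=E[G^\top A_JG_\rho-\rho\operatorname{tr}A_J].$$
Use first $\partial_\rho G_\rho=(G-\rho G_\rho)/(1-\rho^2)$, and then $W=(G_\rho-\rho G)/\sqrt{1-\rho^2}$. This gives
$$\partial_\rho EF_\lambda(X_\rho+z)=\frac{\sqrt2\,[(1+\rho^2)u-2\rho v]}{(1+\rho^2)^{3/2}(1-\rho^2)}=\frac{\sqrt2\,E\langle A_J,WW^\top-\mathrm{Id}\rangle}{(1+\rho^2)^{3/2}}.\tag{2.1}$$

Given $G$, the vector $X_\rho$ is affine in $W$, so each $\nu_j$ is log-concave in $W$. Let $\bar w$ and $C$ be the mean and covariance of $W$ given $(G,J)$. The Brascamp–Lieb inequality [3] gives $C\preceq\mathrm{Id}$. Moreover,
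$$E[WW^\top-\mathrm{Id}\mid G,J]=\bar w\bar w^\top-(\mathrm{Id}-C).$$
The left side has mean zero, so $E\operatorname{tr}(\mathrm{Id}-C)=E|\bar w|^2$. Hence
$$|E\langle A_J,WW^\top-\mathrm{Id}\rangle|\le2bE|\bar w|^2.$$

The squared mean of a law is at most twice its relative entropy with respect to the standard Gaussian. Writing $\mathsf I$ for mutual information, we get
$$E|\bar w|^2\le2\,\mathsf I(J;W\mid G)\le2E\,\mathrm{KL}(\nu\|\pi).$$
Thus $f(\rho,\lambda)=EF_\lambda(X_\rho+z)$ satisfies
$$|\partial_\rho f|\le4\sqrt2\,b\,(1+\rho^2)^{-3/2}\,(-\partial_\lambda f).$$
The coefficient integrates to $4b$ over $[0,1]$. Move $\rho$ in either direction while increasing $\lambda$ at this speed; then $f$ does not increase. Therefore
$$f(1,\lambda+4b)\le f(0,\lambda),\qquad f(0,\lambda+4b)\le f(1,\lambda).$$

The vector $(Q-Q')/\sqrt2$ again consists of quadratic forms. It has the same covariance, and operator norms at most $b/\sqrt2$. Iterating costs a total increase in $\lambda$ of at most $4b/(1-2^{-1/2})<14b$. The iterates converge in law to $V$ by the central limit theorem, with bounded second moments. Since $F_\lambda$ is Lipschitz, the result follows. ∎

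We use two consequences. Taking $\pi$ uniform and $\lambda\downarrow0$ gives
$$\big|E\max_j(Q^j+z^j)-E\max_j(V^j+z^j)\big|\le14b\log q.\tag{2.2}$$
Next, for **any** random index $J$ defined jointly with $G$,
$$E[Q^J+z^J]\le E\max_j(V^j+z^j)+14b\,\mathsf I(J;G).\tag{2.3}$$
To see this, let $\pi$ be the law of $J$, restricted to its support. Apply $\sum_j\nu_jx^j\le F_{\lambda'}(x)+\lambda'\mathrm{KL}(\nu\|\pi)$ with $\nu=P(J\in\cdot\mid G)$ and $\lambda'=\lambda+14b$. Then use Proposition 5 and $F_\lambda\le\max$, and let $\lambda\downarrow0$.

Related rank-free Gaussian matrix estimates for independent sums appear in [6, 9, 13]. Entropy bounds for conditional covariances appear in [8], and information bounds for selection bias in [16].

## 3. Martingale estimates

In Sections 3, 4 and 6, the symbol $\lesssim$ hides constants depending only on $K$. All conditional variances in Theorem 1 are at most 2, so we may assume $s\le\sqrt2$, and then $\varepsilon L\le1$. Let $m_0$ and $M$ be the largest powers of two not exceeding $\varepsilon^2n$ and $\varepsilon n$ respectively. Then
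$$L^2\le\varepsilon n,\qquad L^3\le n,\qquad m_0\ge L/2,\qquad\delta(M)\lesssim\varepsilon.\tag{3.1}$$

For continuous local martingales $N^1,\dots,N^q$ starting at zero, and $k\in\{1,2\}$,
$$E\max_j\sup_t|N^j_t|^k\lesssim(\log2q)^{k/2}\,E\max_j\langle N^j\rangle_1^{k/2}.\tag{3.2}$$
Indeed, put $u=4+\log q$. The Burkholder–Davis–Gundy inequality with constant $C\sqrt u$ [2] gives
$$E\max_j|N_\tau^j|^u\le q(C\sqrt u)^uE\max_j\langle N^j\rangle_\tau^{u/2}$$
for all stopping times $\tau$. Lenglart's inequality [15, Proposition IV.4.7] with exponent $k/u$ then gives (3.2).

**Lemma 6.** Take a partition into $m$ cells $I$ with lengths in $[\frac1{2m},\frac2m]$, and numbers $|w_I|\le1$. Let $\alpha^i,\beta^i$, $i\le d$, be progressive $\mathbb R^r$-valued processes of norm at most 2. Put $D=\max_i\|\beta^i\|_{L^4}$ and
$$N^{ik}=\sum_Iw_I\Big(\int_I\alpha^i\cdot dB\int_I\beta^k\cdot dB-\int_I\alpha^i\cdot\beta^k\,dt\Big).$$
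Then $E|N|_\infty\lesssim\sqrt L\,\Lambda\|D\|_2$, where $\Lambda=m^{-1/2}(1+\sqrt L\,m^{-1/4})$.

*Proof.* Let $a^i_t$ and $b^k_t$ be the stochastic integrals of $\alpha^i$ and $\beta^k$ from the left endpoint of the current cell to $t$. By Itô's formula, $N^{ik}$ is the terminal value of a martingale with
$$\langle N^{ik}\rangle_1^{1/2}\le\|a^i\|_{L^4}D+2\|b^k\|_{L^2}.\tag{3.3}$$

Given the past, $\sqrt m\sup_I|a^i|$ has tail at most $2e^{-v^2/16}$. For each $i$, these variables are therefore jointly stochastically dominated by $C(1+|g_I|)$, with independent standard normal $g_I$. Gaussian concentration and a union bound give, for $u\in\{2,4,6\}$,
$$\Big\|\max_i\Big(\sum_I\sup_I|a^i|^u\Big)^{1/u}\Big\|_2\lesssim m^{-1/2}(m^{1/u}+\sqrt L).\tag{3.4}$$
In particular, $\big\|\max_i\|a^i\|_{L^4}\big\|_2\lesssim\Lambda$.

Put $X=\max_k\|b^k\|_{L^2}^2$, $b^*=\max_k\sup_t|b^k_t|$ and $L'=L+\log m$. Since $\int_I|\beta^k|^2\le|I|^{1/2}D^2$, (3.2) gives
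$$\|b^*\|_2\lesssim\sqrt{L'}\,m^{-1/4}\|D\|_2.$$
With $t^+$ the right endpoint of the current cell, Itô's formula gives
$$\|b^k\|_{L^2}^2=\int_0^1(t^+-t)|\beta^k_t|^2dt+2\int_0^1(t^+-t)\,b^k_t\,\beta^k_t\cdot dB_t .$$
The last martingale has bracket at most $Cm^{-2}b^*X^{1/2}D^2$. By (3.2) and Hölder's inequality,
$$EX\lesssim m^{-1}\|D\|_2^2+\sqrt L\,m^{-1}\|b^*\|_2^{1/2}(EX)^{1/4}\|D\|_2 .$$
Since $EX<\infty$, this yields
$$EX\lesssim(m^{-1}+L'm^{-3/2})\|D\|_2^2\lesssim\Lambda^2\|D\|_2^2.$$
Now apply (3.2) to (3.3). ∎

Put $\tilde Y^i=\int\sigma^i_M\cdot dB$, and define $\tilde\chi_h$ and $\Sigma_M$ from $\tilde Y$. Let $I_h$ be the $h$-th sampling interval.

**Lemma 7.** For numbers $|w_h|\le1$,
$$E\Big|\sqrt n\sum_hw_h\Big(\chi_h-\tilde\chi_h-\int_{I_h}(\Sigma-\Sigma_M)\,dt\Big)\Big|_\infty\lesssim\varepsilon\sqrt L .$$

*Proof.* If $\mu=0$, replace $\sigma$ by $\sigma_M$ one factor at a time. Lemma 6 with $m=n$, together with (3.1), gives the bound.

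The product of two drift increments contributes at most $n^{-1/2}$. It remains to bound
$$\sqrt n\sum_hw_h\int_{I_h}\mu^i\,dt\int_{I_h}\sigma^k\cdot dB.$$
With $\mu_M$ in place of $\mu$, this is a martingale with bracket at most $1/n$, and it contributes $O(\sqrt{L/n})$. By Cauchy–Schwarz, the difference is at most
$$\|\mu^i-\mu^i_M\|_{L^2}\Big(\sum_h\Big(\int_{I_h}\sigma^k\cdot dB\Big)^2\Big)^{1/2}.$$
Its expected maximum is $O(\varepsilon)$ by (3.4). ∎

## 4. Proof of Theorem 1

Clipping $y$ and $y_m$ to a large interval preserves Condition A. By a limiting argument we may therefore assume they are bounded.

Add a zero row, indexed by $j=0$, to $\Xi,\Xi_m,y,y_m$. Put $\psi(x)=\max_{0\le j\le p}x^j$ and $U=\Xi Z-y$. We first prove
$$|E\psi(\Xi S-y)-E\psi(U)|\lesssim\varepsilon\sqrt L.\tag{4.1}$$

Define $A_m^{ik}$ and $Z_m$ from $\sigma_m$, using the same $\Gamma$. Put
$$U_m=\Xi_mZ_m-y_m,\qquad \mathcal A_m^j=\sum_{i,k}\Xi_m^{j,ik}A_m^{ik}.$$
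The matrices $\mathcal A^j_m$ are $\mathcal H_m$-measurable, constant on cells of $\mathcal P_m$, and have Frobenius norm at most 1. The Gaussian maximal inequality, applied given $\mathcal F$, yields
$$E[\,|Z_m|_\infty\mid\mathcal F]\lesssim\sqrt L,\qquad E|U-U_m|_\infty\lesssim\sqrt L\,\delta(m).\tag{4.2}$$

### Step 1: decomposition by frequency

Let $\xi_I$ be the increment of $B$ over $I$, divided by $|I|^{1/2}$. Let $\mathcal P_n$ denote the sampling partition. For $m\le m'$, put
$$R^{ik}(m,m')=n^{-1/2}\sum_{I\in\mathcal P_{m'}}\big(\xi_I^\top A_m^{ik}(I)\xi_I-\operatorname{tr}A_m^{ik}(I)\big).$$
The summands are martingale differences whose conditional log-moment generating functions are at most $2\lambda^2$ for $|\lambda|\le1/4$. Hence
$$\big\||R(m,m')|_\infty\big\|_2\lesssim\sqrt{m'L/n}\qquad(m'\ge L/2).\tag{4.3}$$

Below, sums over $m$ run over powers of two with $m_0\le m<M$. Define
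$$Q_m=\Xi_m\big(R(m,2m)-R(m,m)\big),\qquad Q_M=\Xi_M\big(R(M,n)-R(M,M)\big),$$
and $Q=\sum_mQ_m$. Telescoping gives
$$\begin{aligned}\Xi S-Q_M-Q={}&\big[\Xi S-\Xi_MR(M,n)\big]+\Xi_{m_0}R(m_0,m_0)\\&+\sum_m\big[\Xi_{2m}R(2m,2m)-\Xi_mR(m,2m)\big].\end{aligned}$$
The first two terms have expected sup norm $O(\varepsilon\sqrt L)$, by Lemma 7 and (4.3).

In the sum, use (4.3) to change $\Xi_{2m}$ to $\Xi_m$. Use Lemma 6 on $\mathcal P_{2m}$, with $w_I=1/(4m|I|)$, to change $\sigma_{2m}$ to $\sigma_m$. The total expected sup norm is at most a constant times
$$\sum_m\frac{\sqrt{mL}+Lm^{1/4}}{\sqrt n}\,\varepsilon\Big(\frac{\varepsilon n}m\Big)^{3/4}\lesssim\varepsilon\sqrt L\,\Big[\varepsilon^{1/4}+\Big(\frac{L^2}{\varepsilon n}\Big)^{1/4}\Big].$$
Here both geometric series are dominated by their terms at $m_0\asymp\varepsilon^2n$. By (3.1),
$$E|\Xi S-Q_M-Q|_\infty\lesssim\varepsilon\sqrt L.\tag{4.4}$$

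Suppose a cell $I$ is split into subcells $I_1,\dots,I_k$. Then $\xi_I=\sum_l(|I_l|/|I|)^{1/2}\xi_{I_l}$. Complete these coefficients to an orthogonal matrix. This gives independent standard Gaussian vectors $\xi_I,\zeta_{I,1},\dots,\zeta_{I,k-1}$ with
$$\sum_l\xi_{I_l}\xi_{I_l}^\top=\xi_I\xi_I^\top+\sum_l\zeta_{I,l}\zeta_{I,l}^\top.$$
Consequently, for $m_0\le m\le M$,
$$Q^j_m=n^{-1/2}\sum_{I\in\mathcal P_m}\sum_{l<k_I}\big(\zeta_{I,l}^\top\mathcal A^j_m(I)\zeta_{I,l}-\operatorname{tr}\mathcal A^j_m(I)\big).$$
Here $k_I=2$ if $m<M$, and $k_I=n|I|$ if $m=M$.

The family $\zeta^{(m)}$ of these vectors is independent of $\mathcal H_m$. For $m<M$ we have $\mathcal H_{2m}=\mathcal H_m\vee\sigma(\zeta^{(m)})$. Given $\mathcal H_m$, Section 2 applies to $Q_m$ with $b=n^{-1/2}$.

### Step 2: the high frequencies

The vector $Q-y_M$ is $\mathcal H_M$-measurable. By (2.2), applied given $\mathcal H_M$, we may replace $Q_M$ in $E\psi(Q_M+Q-y_M)$ by the vector with coordinates
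$$\sqrt2\sum_{I\in\mathcal P_M}\sqrt{1-1/k_I}\,\Big\langle\mathcal A^j_M(I),\int_Id\Gamma\Big\rangle .$$
The cost is $O(L/\sqrt n)=O(\varepsilon\sqrt L)$.

Since $1/k_I\le2\varepsilon$, this vector differs from $\Xi_MZ_M$ by conditionally Gaussian coordinates of standard deviation $O(\varepsilon)$. Together with (4.2), (4.4) and $E|y-y_M|_\infty\lesssim\varepsilon\sqrt L$, this gives
$$|E\psi(\Xi S-y)-E\psi(U+Q)|\lesssim\varepsilon\sqrt L.\tag{4.5}$$

### Step 3: the intermediate frequencies

The sup norm of $Q$ can be of order $\sqrt{\varepsilon L}$, which is too large to discard. Define
$$\mathrm{gap}(j)=\psi(U)-U^j,\qquad \mathrm{gap}_m(j)=\psi(U_m)-U_m^j.$$
We claim that for every random index $J\in\{0,\dots,p\}$,
$$|EQ^J|\le E\,\mathrm{gap}(J)+C_K\varepsilon\sqrt L.\tag{4.6}$$

Put $\omega_m=\frac12(m/\varepsilon n)^{7/8}$, so that $\sum_m\omega_m\le1$. Let $\mathcal G_m=\mathcal H_m\vee\sigma(\Gamma)$. Apply (2.3), given $\mathcal G_m$, to $\pm Q_m$ with $z^j=-\omega_m\mathrm{gap}_m(j)$. Taking expectations,
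$$\begin{aligned}\pm EQ^J_m\le{}&\omega_mE\,\mathrm{gap}_m(J)+\omega_mE\big[\psi(U_m+V_m/\omega_m)-\psi(U_m)\big]\\&+14n^{-1/2}\,\mathsf I(J;\zeta^{(m)}\mid\mathcal G_m).\end{aligned}\tag{4.7}$$
Given $\mathcal H_m$, the vector $V_m$ is centered Gaussian, independent of $\Gamma$, with covariance $\frac2n\sum_I\langle\mathcal A^j_m(I),\mathcal A^{j'}_m(I)\rangle$. We bound the three terms in turn.

*First term.* We have $\mathrm{gap}_m\le\mathrm{gap}+2|U-U_m|_\infty$. By (4.2) and Condition A, the term is at most
$$\omega_mE\,\mathrm{gap}(J)+C_K\varepsilon\sqrt L\,(m/\varepsilon n)^{1/8}.$$

*Second term.* The conditional covariance of $\Xi_mZ_m$ is $2\sum_I|I|\langle\mathcal A^j_m(I),\mathcal A^{j'}_m(I)\rangle$. Since $|I|\ge1/(2m)$, the covariance of $V_m$ is at most $2m/n$ times this matrix in the positive semidefinite order. By Jensen's inequality and (4.2),
$$E\psi(U_m+V_m/\omega_m)\le E\psi\Big(\sqrt{1+\tfrac{2m}{n\omega_m^2}}\ \Xi_mZ_m-y_m\Big)\le E\psi(U_m)+\frac{Cm\sqrt L}{n\omega_m^2}.$$
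So this term is also $O\big(\varepsilon\sqrt L\,(m/\varepsilon n)^{1/8}\big)$.

*Third term.* Write $\mathsf H$ for entropy. The informations equal $\mathsf H(J\mid\mathcal G_m)-\mathsf H(J\mid\mathcal G_{2m})$, so they sum to at most $\log(p+1)\le L$.

Summing (4.7) over $m$ proves (4.6).

If $J$ maximizes $U+Q$, then $\psi(U+Q)-\psi(U)=Q^J-\mathrm{gap}(J)$. If $J$ maximizes $U$, then $\mathrm{gap}(J)=0$ and $\psi(U+Q)-\psi(U)\ge Q^J$. Applying (4.6) to these two indices gives
$$|E\psi(U+Q)-E\psi(U)|\lesssim\varepsilon\sqrt L.$$
With (4.5), this proves (4.1).

### Step 4: from expectations to probabilities

Bound the indicator of a half-line above and below by ramps of width $h$. For integrable $T,T'$ this gives
$$|P(T\le0)-P(T'\le0)|\le P(|T'|\le h)+\frac2h\max_{t\in\{0,\pm h\}}|E(T-t)_+-E(T'-t)_+|.\tag{4.8}$$
Take $T=\max_{j\ge1}(\Xi S-y)^j$ and $T'=\max_{j\ge1}U^j$. Adding $t$ to $y^1,\dots,y^p$ preserves Condition A, so (4.1) bounds the last maximum by $C_K\varepsilon\sqrt L$.

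Nazarov's inequality [5] states that a centered Gaussian vector $V\in\mathbb R^p$ with variances at least $s^2$ satisfies
$$P(V\le y+h)-P(V\le y)\le h(\sqrt{2\log p}+2)/s .$$
Apply it given $\mathcal F$, on the event that all the variances are at least $s^2$. Choosing $h=\sqrt{\varepsilon s}$ completes the proof. ∎

## 5. Sharpness

Write $\Phi$ for the standard normal distribution function and $\bar\Phi=1-\Phi$. We use Cramér's theorem [14, Chapter VIII] in the following form. If $X_k$ is a standardized chi-square variable with $k$ degrees of freedom, then, uniformly for $0\le x\le Ck^{1/6}$,
$$P(X_k>x)=(1+o(1))\,\bar\Phi(x)\exp\Big(\frac{\sqrt2\,x^3}{3\sqrt k}\Big).\tag{5.1}$$

### Proof of Theorem 2(b)

Choose $x$ with $d\bar\Phi(x)=1$, and put $x_n=\sqrt2x$. The diagonal entries are independent. The Gaussian probability tends to $e^{-1}$. By (5.1), the other probability tends to $\exp(-e^{4c^{3/2}/3})$, which is smaller. ∎

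### Proof of Theorem 2(a)

*The model.* Let $d_0=\lfloor\sqrt d\rfloor$. Index assets by $(g,k)\in\{1,\dots,d_0\}^2$, and fill any remaining coordinates with duplicates. Let the coordinates of $B$ be $W^g$ and $W^{gk}$. Let $M$ be the largest power of two not exceeding $\varepsilon n$, and let $\tau\to1/2$ be the interior point of $\mathcal P_2$. Put
$$q_g=M^{-1/2}\sum_{I\in\mathcal P_M,\ I\subset[0,\tau]}\big((\xi_I^g)^2-1\big),\qquad\iota_g=\mathbf 1\{q_g>0\},\qquad\theta=\varepsilon/2,$$
where $\xi^g_I$ is the normalized increment of $W^g$. Set $dY^{gk}=dW^g$ up to time $\tau$, and afterwards
$$dY^{gk}=\sqrt{1-\theta^2\iota_g}\,dW^g+\theta\iota_g\,dW^{gk}.$$
For $m\ge M$, the volatility is itself an $m$-scheme. For $m<M$, its initial value is a scheme with error at most $\sqrt2\theta\le\varepsilon$.

Choose $x$ with $d_0\bar\Phi(x)=1$, and put $x_n=\sqrt2x$. Then $x^2\sim\log d$ and $\theta x^2\to b:=c/2$. Put $\eta^2=M/(2n)\in(\varepsilon/4,\varepsilon/2]$. It suffices to treat subsequences along which $\eta x\to a\ge\sqrt c/2$. Below, $S_{gk}$ and $Z_{gk}$ denote the diagonal entries for asset $(g,k)$.

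*The Gaussian side.* Expand $A=\sigma\otimes\sigma$ in $\theta$. The terms with a factor $\theta^2$ are uniformly $O_P(\theta^2x)=o_P(1/x)$. Hence, uniformly in $g,k$,
$$Z_{gk}/\sqrt2=N_g+\iota_g\theta'N_{gk}+o_P(1/x),\qquad\theta'=\theta\sqrt{2(1-\tau)(1-\theta^2)}\sim\theta .$$
The $N$'s are independent standard normals, independent of $\mathcal F$.

For $u\ge0$ we have $\bar\Phi(x-u)\le\bar\Phi(x)e^{(x+1)u}$. Gaussian concentration gives
$$E\exp\big((x+1)\theta'\max_k(N_{gk})_+\big)\le e^{b+o(1)}.$$
Also $P(\iota_g=1)\to1/2$. So, for any $\kappa_n\downarrow0$,
$$d_0\,P\big(N_g+\iota_g\theta'\max_kN_{gk}>x-\kappa_n/x\big)\le1+\tfrac12(e^b-1)+o(1).$$
Independence over $g$ now gives
$$\liminf P\big(\max Z_{gk}\le x_n\big)\ge\exp\big(-1-\tfrac12(e^b-1)\big).\tag{5.2}$$

*The realized side.* Let $S_g$ be the normalized error of the realized variance of $W^g$. Let $v_g$ be the realized variance of $W^g$ on $(\tau,1]$. The same expansion gives, uniformly,
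$$S_{gk}=S_g+2\iota_g\theta\sqrt{(1-\theta^2)v_g}\,N'_{gk}+o_P(1/x).$$
Given all the $W^g$, the $N'_{gk}$ are independent standard normals.

We have $\max_g|v_g-\frac12|=o_P(1)$. For fixed $\kappa\in(0,1)$,
$$P\big(\min_g\max_kN'_{gk}\le(1-\kappa)x\big)\le d_0\exp\big(-d_0\bar\Phi((1-\kappa)x)\big)\to0 .$$
So there are $\kappa_n\to0$ such that, with probability tending to one,
$$\max_kS_{gk}/\sqrt2\ge S_g/\sqrt2+(b\iota_g-\kappa_n)/x\quad\text{for all }g .$$

The orthogonal decomposition in Section 4 gives $S_g/\sqrt2=\eta q_g+\sqrt{1-\eta^2}\,X$. Here $X$ is a standardized chi-square variable with $n-M/2$ degrees of freedom, independent of $q_g$. Since $x=o(n^{1/6})$, (5.1) gives, locally uniformly in $u$,
$$d_0\,P\big(\sqrt{1-\eta^2}\,X>x-u/x\big)\to e^{u-a^2/2}.$$
Take $u=\eta xq_g+b\iota_g-\kappa_n$. The variable $q_g$ converges in law to a standard normal $N$, so Fatou's lemma yields
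$$\liminf d_0\,P\Big(\frac{S_g}{\sqrt2}+\frac{b\iota_g-\kappa_n}x>x\Big)\ge Ee^{aN-a^2/2+b\mathbf 1\{N>0\}}=1+(e^b-1)\Phi(a).$$
By independence over $g$,
$$\limsup P\big(\max S_{gk}\le x_n\big)\le\exp\big(-1-(e^b-1)\Phi(a)\big).$$
Since $\Phi(a)\ge\Phi(\sqrt c/2)>1/2$, comparison with (5.2) proves the claim. ∎

### Proof of Corollary 3

Put $\gamma'=\min(\gamma,1/2)$ and $\varepsilon=n^{-a(\gamma)}$, so that $(\varepsilon n)^{-\gamma'}=\varepsilon$. For $m\le\varepsilon n$,
$$m^{-\gamma}\le\varepsilon(\varepsilon n/m)^{\gamma'}.$$
Hence $\mathrm A(\varepsilon,K)$ holds on $\mathcal M_\gamma$. Since $\varepsilon^3n\ge1$, the inequality $\varepsilon L\le1$ implies $\varepsilon\ge\sqrt{L/n}$. Sufficiency follows from Theorem 1, with signed coordinate vectors as the rows of $\Xi$ and $s=s_0^2$.

Conversely, suppose $\log d\ge2cn^{a(\gamma)}$ along a subsequence. By duplicating coordinates, it suffices to find counterexamples with $\log d\sim cn^{a(\gamma)}$. For $\gamma\ge1/2$, use Theorem 2(b). For $\gamma<1/2$, use Theorem 2(a) with the above $\varepsilon$. Its models lie in $\mathcal M_\gamma$ because $\varepsilon\le m^{-\gamma}$ for $m\le\varepsilon n$. ∎

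## 6. Proof of Theorem 4

Let $\Xi=\Xi_m$ have as rows the coordinate vectors indexed by $\mathcal I$ and their negatives. Write $E^*$ and $P^*$ for conditioning on $\mathcal F$.

### Step 1: the bootstrap distribution

We show that, for every bounded $y$ for which Condition A holds,
$$E\big|E^*\psi(\Xi S^*-y)-E^*\psi(U)\big|\lesssim\varepsilon\sqrt L.\tag{6.1}$$

Define $\tilde S^*$ from $\tilde Y$. Apply Lemma 7 given the signs, with $w_{2i-1}=e_i=-w_{2i}$. The compensator $\sqrt n\sum_hw_h\int_{I_h}(\Sigma-\Sigma_M)$ is, given $\mathcal F$, a Rademacher sum with entrywise variance $O(D_M^2)$. Hence $E|S^*-\tilde S^*|_\infty\lesssim\varepsilon\sqrt L$. It remains to compare
$$\Psi=E^*\psi(\Xi\tilde S^*-y_M)\quad\text{with}\quad E^*\psi(U_M)=E[\psi(U_M)\mid\mathcal H_M].$$

Put $u_i=(\xi_{I_{2i-1}}+\xi_{I_{2i}})/\sqrt2$ and $v_i=(\xi_{I_{2i-1}}-\xi_{I_{2i}})/\sqrt2$. Let $\mathcal A^j_{(i)}$ be the value of $\mathcal A_M^j$ on the $i$-th pair of intervals. Then
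$$(\Xi\tilde S^*)^j=2n^{-1/2}\sum_ie_i\,u_i^\top\mathcal A^j_{(i)}v_i .$$

*Concentration of $\Psi$.* Given $\mathcal H_M$, the vector $(u,v)$ is standard Gaussian on an affine subspace. For fixed $(u,v)$, let $J=J(e)$ be a maximizing index and put $\bar e=E^*[e\mid J]$. Since $e$ is 1-sub-Gaussian, $E^*|\bar e|^2\le2\log(p+1)$.

Almost everywhere, the gradient of $\Psi$ along the subspace is a projection of the vector with blocks $2n^{-1/2}E^*[\bar e_i\mathcal A^J_{(i)}v_i]$ and $2n^{-1/2}E^*[\bar e_i\mathcal A^J_{(i)}u_i]$. Its squared norm is therefore at most
$$\frac{8L}n\max_{i,j}\big(|\mathcal A^j_{(i)}u_i|^2+|\mathcal A^j_{(i)}v_i|^2\big).$$
Each $\mathcal A^j_{(i)}$ is independent of $(u_i,v_i)$, so the maximum has expectation $O(L)$. The Gaussian Poincaré inequality gives
$$E\big|\Psi-E[\Psi\mid\mathcal H_M]\big|\lesssim L/\sqrt n\le\varepsilon\sqrt L .$$

*The conditional mean of $\Psi$.* The signs can be absorbed into the $v_i$. In each cell $I\in\mathcal P_M$, apply one orthogonal transformation to both the $u_i$ and the $v_i$, chosen so that the first transformed $u$ is $\xi_I$. Given $\mathcal H_M$, the law of $\Xi\tilde S^*$ is then that of an independent sum $Q'+V'$, where
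$$V'^j=2n^{-1/2}\sum_I\xi_I^\top\mathcal A^j_M(I)g_I$$
with independent standard Gaussian vectors $g_I$. The vector $Q'$ consists of quadratic forms with operator norm at most $n^{-1/2}$ and covariance
$$2\sum_I|I|(1-2/k_I)\langle\mathcal A^j_M(I),\mathcal A^{j'}_M(I)\rangle.$$

As in Step 2 of Section 4, we may replace $Q'$ by $\Xi Z_M$ at conditional cost $O(\varepsilon\sqrt L)$. By Jensen's inequality,
$$E[\psi(U_M+V')-\psi(U_M)\mid\mathcal H_M]\ge0.$$
So it suffices to bound the mean of this difference from above.

Write $\Delta^{jj'}_I=\mathcal A^j_M(I)-\mathcal A^{j'}_M(I)$, and put
$$\varrho=\max_{j,j'}\sum_I\big(|\Delta^{jj'}_I\xi_I|^2-2\|\Delta^{jj'}_I\|_F^2\big)\ge0 .$$
For $\|\Delta\|_F\le2$ and standard Gaussian $\xi$, we have $Ee^{|\Delta\xi|^2/16}\le e^{\|\Delta\|_F^2/8}$. The $\Delta_I^{jj'}$ are predictable, so $E\varrho\le32\log(p+1)$. Given $\mathcal H_M$,
$$\operatorname{Var}(V'^j-V'^{j'})\le8\varepsilon\operatorname{Var}(U_M^j-U_M^{j'})+4\varrho/n .$$

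The Sudakov–Fernique inequality [18] states that, among Gaussian vectors with equal means, larger increment variances give a larger expected maximum. With $N$ an independent standard Gaussian vector in $\mathbb R^{p+1}$, it gives
$$E\psi(U_M+V')\le E\psi\big(\sqrt{1+8\varepsilon}\,\Xi Z_M-y_M+\sqrt{2\varrho/n}\,N\big)\le E\psi(U_M)+C\varepsilon\sqrt L .$$
This proves (6.1). Applying (4.8) and Nazarov's inequality given $\mathcal F$, we obtain
$$E\big|P^*(\Xi S^*\le y)-P^*(\Xi Z\le y)\big|\to0.\tag{6.2}$$

### Step 2: the variance estimates

Put $s_a^2=\operatorname{Var}(Z^a\mid\mathcal F)$. We show that
$$\max_a|\hat s_a^2-s_a^2|=O_P(\varepsilon).\tag{6.3}$$

Define $\tilde s_a^2$ like $\hat s_a^2$, but from $\tilde Y$. Lemma 6 with $\alpha=\beta=\sigma-\sigma_M$, together with $|\mu^i|\le1$, gives
$$\max_i\sum_h|\Delta_h(Y^i-\tilde Y^i)|^2=O_P(\varepsilon^2).$$
By (3.4) and $L^3\le n$, the increment sequences of $Y^i$ and $\tilde Y^i$ have $\ell^6$ norms uniformly $O_P(n^{-1/3})$.

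Expand $\hat s_a^2-\tilde s_a^2$ one factor at a time. Each term is $n$ times a sum of products of one increment of $Y-\tilde Y$ and three increments of $Y$ or $\tilde Y$. Hölder's inequality with exponents $(2,6,6,6)$ gives $\max_a|\hat s_a^2-\tilde s_a^2|=O_P(\varepsilon)$.

Next, $\tilde s_a^2=n^{-1}\sum_i(X_i^a)^2$ with $X^a_i=2u_i^\top A_M^av_i$. Its compensator is $2\int\|A^a_M\|_F^2\,dt=s_a^2+O(D_M)$. Given the past, $e^{|X_i^a|/4}$ has bounded expectation.

Cap $|X_i^a|$ at $C_1L$, with $C_1$ a large constant. With probability tending to one this changes no term, and it changes the compensator by $O(1/n)$. The centered capped squares have conditional log-moment generating function at most $C\lambda^2$ for $|\lambda|\le1/(8C_1L)$. The choice $\lambda=\sqrt{L/n}=o(1/L)$ is admissible. A union bound shows that the deviation from the compensator is uniformly $O_P(\sqrt{L/n})$. This proves (6.3).

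Consequently there are $\rho_n=o(1/L)$ such that $\max_{a\in\mathcal I}|\hat s_a/s_a-1|\le\rho_n$ with probability tending to one.

### Step 3: the random critical value

Fix a small $\kappa>0$. Constants may now depend on $\kappa$ and $s$. Let $T^Z=\max_{a\in\mathcal I}|Z^a|/s_a$. Let $\bar q(u)$ be the average of its $\mathcal F$-conditional quantile function over $[u-\kappa,u+\kappa]$. Then
$$|P^*(T^Z\le\bar q(u))-u|\le\kappa,\qquad \bar q(u)\lesssim\sqrt L.$$

Define $T^Z_m$ and $\bar q_m(u)$ in the same way from $Z_m$ and $s_{m,a}=\max\{s,\operatorname{Var}(Z^a_m\mid\mathcal F)^{1/2}\}$. Both $\bar q_m(u)$ and $s_{m,a}$ are $\mathcal H_m$-measurable, and $|s_a-s_{m,a}|\lesssim D_m$. The $L^1$ distance between quantile functions is at most the cost of any coupling, so
$$|\bar q(u)-\bar q_m(u)|\le(2\kappa)^{-1}E^*|T^Z-T^Z_m|\lesssim\sqrt L\,D_m .$$
Hence the thresholds $y^a=(1\pm\rho_n)\bar q(u)s_a$ satisfy Condition A with a larger constant. By Nazarov's inequality, the factors $1\pm\rho_n$ change the conditional Gaussian probability by $O(\rho_nL)=o(1)$.

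Put $T=\max_{a\in\mathcal I}|S^a|/\hat s_a$ and $T^*=\max_{a\in\mathcal I}|S^{*a}|/\hat s_a$. Theorem 1 and (6.2) give
$$|P(T\le\bar q(u))-u|\le\kappa+o(1),\qquad|P^*(T^*\le\bar q(u))-u|\le\kappa+o_P(1).$$
By the second bound, $\bar q(1-\alpha-2\kappa)\le\hat q\le\bar q(1-\alpha+2\kappa)$ with probability tending to one. By the first,
$$|P(T\le\hat q)-(1-\alpha)|\le3\kappa+o(1).$$
Let $\kappa\downarrow0$. The statement about $\mathcal M_\gamma$ follows by taking $\varepsilon=n^{-a(\gamma)}$, as in the proof of Corollary 3. ∎

## 7. Examples

In both examples $(\mu^i_t,\sigma^i_t)=f_i(X_t)$, where the $f_i$ respect the bounds of Section 1.1. The scheme is $f_i(\tilde X_t)$ for a piecewise constant approximation $\tilde X$ on $\mathcal P_m$.

### Finitely many volatility factors

Let the $f_i$ be uniformly Lipschitz. Let $X$ solve a fixed stochastic differential equation with Lipschitz coefficients and bounded initial value, driven by finitely many coordinates of $B$. The dimension $r$ of the price noise remains arbitrary.

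The Euler scheme satisfies $\sup_tE|X_t-\tilde X_t|^4=O(m^{-2})$. Hence $\delta(m)=O(m^{-1/2})$, and we may take $\gamma=1/2$.

Now add an $\mathcal E$-measurable Poisson random measure, with a jump coefficient that is square integrable and Lipschitz in $L^2$ of the Lévy measure. The Euler scheme then satisfies $\sup_tE|X_t-\tilde X_t|^2=O(m^{-1})$. Since the $f_i$ are bounded, we may take $\gamma=1/4$.

### One volatility factor per asset

Let $0<H\le1/2$ and
$$X^a_t=X^a_0+\int_0^tb_a(X_s)\,ds+\int_0^tg_a(t-s)\cdot dB_s,\qquad a\le d .$$
We make the following assumptions.

- The kernels satisfy $|g_a(u)|\le Cu^{H-1/2}$.
- If $H<1/2$, then $|g_a'(u)|\le Cu^{H-3/2}$. If $H=1/2$, then $|g_a'|\le C$.
- The drifts satisfy $|b_a|\le C$.
- Each function $f\in\{b_a,f_i\}$ satisfies $|f(x)-f(x')|\le\sum_aw_a|x^a-x'^a|$ for its own nonnegative weights with $\sum_aw_a\le C$.

Let $t^-$ be the left endpoint of the cell containing $t$, and set
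$$\tilde X^a_t=X^a_0+\int_0^{t^-}b_a(\tilde X_s)\,ds+\int_0^{t^-}g_a(t^--s^-)\cdot dB_s .$$
Write the difference of the stochastic integrals as $e^a_t=\int k_a(t,s)\cdot dB_s$. For $t$ in cell $i$, the $L^2$ norm of $k_a(t,\cdot)$ over cell $i-u$ is at most $Cm^{-H}\kappa_u$, where
$$\kappa_u=(1+u)^{H-3/2}\quad(H<\tfrac12),\qquad\kappa_u=\mathbf 1\{u\le1\}+1/m\quad(H=\tfrac12).$$
This follows from the bound on $g_a$ for $u\le1$, and from the bound on $g_a'$ for $u\ge2$. In both cases $\sum_{u\le m}\kappa_u=O(1)$.

It follows that $E\|e^a\|_{L^4}=O(m^{-H})$. By Young's inequality and $\ell^2\subset\ell^4$, the kernel $k_a$ has norm $O(m^{-H-1/4})$ as an operator from $L^2$ to $L^4$. Gaussian concentration gives
$$\big\|\max_a\|e^a\|_{L^4}\big\|_2\le Cm^{-H}(1+\sqrt L\,m^{-1/4}).$$

Put $\varphi(t)=\max_a\|X^a-\tilde X^a\|_{L^4[0,t]}$. Then $|X^a_t-\tilde X^a_t|\le|e^a_t|+C/m+C\varphi(t)$. Gronwall's inequality for $\varphi^4$ yields
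$$\delta(m)\le Cm^{-H}(1+\sqrt L\,m^{-1/4}).$$

Take $\varepsilon=n^{-H/(1+H)}$ and suppose $\varepsilon L\le1$. Then $L^2\le\varepsilon n$, so for $m\le\varepsilon n$,
$$\delta(m)\le C\varepsilon(\varepsilon n/m)^{H+1/4}\le C\varepsilon(\varepsilon n/m)^{3/4}.$$
Thus Condition A holds, and Theorems 1 and 4 apply whenever $\log d=o(n^{H/(1+H)})$.
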